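\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Iliev numbers of a period annulus\\ and B\'ezout's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fran\c coise, Gavrilov and Xiao proved that every point of the exceptional divisor of the blow-up of a polynomial ideal is the center of an arc of uniformly bounded order. For the Bautin ideal, this bounds the order needed to obtain all bifurcation functions of a period annulus. Their proof rests on Hironaka's resolution of singularities. We give a short proof which uses only hyperplane sections, the Puiseux parametrization of a curve and B\'ezout's inequality. It also yields the optimal bound, a product of degrees of the generators.
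\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bifurcation functions of a period annulus}

Let $X_\lambda$ be a family of polynomial plane vector fields with $n$ parameters, such that $X_{\lambda_0}$ has a period annulus. Let $F(h,\lambda)$ be the displacement function on a cross-section with coordinate $h$. Along an analytic arc $\lambda(\eps)$ with $\lambda(0)=\lambda_0$, either $F$ vanishes identically or
$$
F(h,\lambda(\eps))=\eps^kM(h)+O(\eps^{k+1}),\qquad M\neq0 .
$$
One calls $M$ the bifurcation function of the arc, and $k$ its order. By results of Roussarie \cite{Rou} and Gavrilov \cite{Gav}, the zeros of these functions control the number of limit cycles born from the annulus.

The same function $M$ arises from arcs of arbitrarily high order, so one wants to know at which order the computation may stop. Iliev \cite{Il} studied this question for quadratic centers; see also \cite{BGG}. Fran\c coise, Gavrilov and Xiao \cite{FGX} treated it in general. They identified the bifurcation functions, up to a constant factor, with points of the exceptional divisor of the blow-up of the Bautin ideal. They called the least orders of arcs through these points \emph{Iliev numbers}, and proved that their supremum $k_{\max}$ is finite \cite[Theorem 5]{FGX}.

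\subsection{The order of an arc as a number of solutions}

The proof in \cite{FGX} calls on resolution of singularities twice. A smooth model of the blow-up supplies an arc through each point, and a normal crossings form of the ideal bounds the order of that arc.

We obtain the arc and the bound from a single construction. We cut the blow-up down to a curve by hyperplanes through the given point. On a branch of this curve, the order is the number of points at which one of the generators takes a small value $t\ne0$. These points are isolated solutions of $n$ equations in $n$ unknowns. If the generators have degree at most $d$, then so do these equations, and therefore
$$
k_{\max}\le d^{\,n}.
$$

Cutting by a linear space and bounding orders by degrees is a classical device. The closest earlier uses known to us are the bound of Lehmkuhl and Lickteig \cite{LL} on the order of approximation of tensors, and the effective curve selection lemma at infinity of Jelonek and Kurdyka \cite[Theorem 4.2]{JK}. The latter also combines a linear section with the theorems of Puiseux and B\'ezout, and takes triangular combinations of the equations as we do at the end of the proof. Ein and Lazarsfeld \cite{EL} bound by degrees the multiplicities of the exceptional components of the normalized blow-up; this concerns general points of these components. None of these results is used below.

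What makes the argument short here is formula (\ref{level}): on a level set of a generator, the new coordinates of the blow-up are linear in the generators. The count therefore takes place in $\C^n$, and needs neither the degree of the blow-up nor its normalization.

\subsection{Plan of the paper}

In section \ref{s2} we prove the finiteness theorem and show that our bound is attained. In section \ref{s3} we deduce the description of the bifurcation functions. As in \cite[Theorem 5]{FGX}, parameters and arcs are complex.

\section{Blow-up of an ideal and orders of arcs}
\label{s2}

\subsection{The Iliev numbers}

Let $I=(v_1,\dots,v_N)\subset\C[\lambda_1,\dots,\lambda_n]$ be a non-zero ideal with zero set $Z\ne\emptyset$, and write $v=(v_1,\dots,v_N)$. The blow-up $B_I\C^n\subset\C^n\times\PP^{N-1}$ is the Zariski closure of
$$
\Gamma=\{(\lambda,[v(\lambda)]):\lambda\in\C^n\setminus Z\}.
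$$
Since $\Gamma$ is isomorphic to $\C^n\setminus Z$, the blow-up is irreducible of dimension $n$. The exceptional divisor $E$ is the part of $B_I\C^n$ lying over $Z$.

Let $\lambda(\eps)$ be an analytic arc with $\lambda(0)\in Z$, not contained in $Z$. There are an integer $k\ge1$ and a vector $p\in\C^N\setminus\{0\}$ such that
\begin{equation}
\label{order}
v(\lambda(\eps))=\eps^k\,(p+O(\eps)).
\end{equation}
The lift of the arc to $B_I\C^n$ passes at $\eps=0$ through the point $(\lambda(0),[p])\in E$. We call this point the \emph{center} of the arc, and $k$ its \emph{order}. Truncating $\lambda(\eps)$ at degree $k$ preserves (\ref{order}). Thus it makes no difference whether arcs are taken to be formal, analytic or polynomial.

\begin{definition}[{\cite[Definition 1]{FGX}}]
For $P\in E$, the Iliev number $k_P$ is the least order of an arc with center $P$. We put $k_{\max}=\sup_{P\in E}k_P$.
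\end{definition}

We do not assume that such an arc exists; this is part of the theorem below.

\subsection{Finiteness of the Iliev numbers}

We use three textbook facts.

\begin{description}
\item[Dimension] \cite[Ch.~I, \S6]{Sh}. On an irreducible affine variety $Y$, every irreducible component of the common zero set of $r$ polynomials has dimension at least $\dim Y-r$.
\item[Puiseux] \cite[Lemma 3.3]{Mi}. If $P$ is a point of a complex affine algebraic curve, there is an injective holomorphic map from a disc into the curve which sends $0$ to $P$.
\item[B\'ezout] \cite[Example 12.3.1]{Fu}. A system of $n$ polynomial equations in $\C^n$, of degrees at most $e_1,\dots,e_n$ with $e_j\ge1$, has at most $e_1\cdots e_n$ isolated solutions.
\end{description}

Number the generators so that $\deg v_j\le d_j$, where $d_1\ge\dots\ge d_N\ge1$, and put $m=\min(n,N)$.

\begin{theorem}
\label{main}
Every point of $E$ is the center of an analytic arc of order at most $d_1\cdots d_m$. In particular
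$$
k_{\max}\le d_1\cdots d_m<\infty .
$$
\end{theorem}

\begin{proof}
Let $P=(\lambda_0,[p])\in E$. Choose $i$ with $p_i\neq0$, scale $p$ so that $p_i=1$, and put $f=v_i$. Let $X$ be the part of $B_I\C^n$ in the affine chart $\{(\lambda,w):w_i=1\}$. It is an irreducible affine variety of dimension $n$. The identity $v(\lambda)=f(\lambda)\,w$ holds on the dense subset $X\cap\Gamma$, hence on $X$. So $X\cap E=X\cap\{f=0\}$, a proper algebraic subset of $X$, and for $t\neq0$
\begin{equation}
\label{level}
X\cap\{f=t\}=\{(\lambda,\,v(\lambda)/t): f(\lambda)=t\}.
\end{equation}

\emph{The curve.} An algebraic set of positive dimension drops in dimension when it is cut by a suitable hyperplane through $P$: pick a point other than $P$ on each component of positive dimension, and let the hyperplane avoid these points. As $\dim (X\cap E)\le n-1$, we can therefore find affine linear functions $\ell_1,\dots,\ell_{n-1}$ of $(\lambda,w)$, vanishing at $P$, whose common zero set $L$ meets $X\cap E$ in a finite set.

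Let $C$ be any irreducible component of $X\cap L$ through $P$. The dimension theorem gives $\dim C\ge1$. It also gives $\dim C\le1$, because the zero set of $f$ on $C$ is finite and non-empty. So $C$ is a curve on which $f$ is not constant. It follows that $f$ has finite fibres on a neighbourhood of $P$ in $X\cap L$.

\emph{The arc.} By Puiseux, there is an injective holomorphic map $\alpha(\eps)=(\lambda(\eps),w(\eps))$ from a disc into this neighbourhood, with $\alpha(0)=P$. The function $f(\lambda(\eps))$ vanishes at $0$ and is not constant, so after a local change of parameter it equals $\eps^k$, with $k\geq1$. Then $v(\lambda(\eps))=\eps^kw(\eps)$ and $w(0)=p$. Thus $\lambda(\eps)$ has center $P$ and order $k$.

\emph{The count.} Fix a small $t\neq0$. The $k$ points $\alpha(\eps)$ with $\eps^k=t$ are distinct, and they are isolated in $X\cap L\cap\{f=t\}$. By (\ref{level}), the projection to $\C^n$ identifies this set with the set of solutions of
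\begin{equation}
\label{system}
f(\lambda)=t,\qquad \ell_j(\lambda,\,v(\lambda)/t)=0\quad(j=1,\dots,n-1).
\end{equation}
These $n$ equations have degree at most $d_1$, so B\'ezout gives $k\le d_1^{\,n}$. This proves that $k_{\max}$ is finite.

For the stated bound, note that each equation in (\ref{system}) is affine linear in $\lambda_1,\dots,\lambda_n,v_1,\dots,v_N$, with constant coefficients. Gaussian elimination gives an equivalent system whose $j$-th equation involves no $v_s$ with $s<j$. That equation has degree at most $d_j$ if $j\le N$, and at most $1$ if $j>N$. Hence $k\le d_1\cdots d_m$.
\end{proof}

The bound is optimal for all $n$, $N$ and $d_1,\dots,d_N$. The example which shows this is modelled on the standard extremal examples for the effective Nullstellensatz, see \cite{Ko}.

\begin{example}
\label{sharp}
Take
$$
v_1=\lambda_1^{d_1},\qquad v_j=\lambda_j^{d_j}-\lambda_{j-1}\quad(2\le j\le m),\qquad v_j=0\quad(j>m).
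$$
Along the arc with $\lambda_j=\eps^{d_{j+1}\cdots d_m}$ for $j<m$, $\lambda_m=\eps$ and $\lambda_j=0$ for $j>m$, we have $v=(\eps^{d_1\cdots d_m},0,\dots,0)$. So $P=(0,[1:0:\dots:0])$ belongs to $E$.

Now take any arc with center $P$ and order $k$, and let $a_j\ge1$ be the order of vanishing of $\lambda_j(\eps)$. Then $k=d_1a_1$, while $v_2,\dots,v_m$ vanish to order greater than $k$. If $2\le j\le m$ and $a_{j-1}\le k$, the relation $\lambda_j^{d_j}=\lambda_{j-1}+v_j$ gives $d_ja_j=a_{j-1}$, and so $a_j\le k$. By induction $k=d_1\cdots d_m\,a_m$. Therefore $k_{\max}=d_1\cdots d_m$.
\end{example}

\section{The Bautin ideal and the bifurcation functions}
\label{s3}

We return to the displacement function
$$
F(h,\lambda)=\sum_{s\ge0}F_s(\lambda)(h-h_0)^s ,
$$
which is holomorphic near $(h_0,\lambda_0)$. As in \cite[section 3.1]{FGX}, we assume that the Bautin ideal is polynomially generated: the germs $F_s$ at $\lambda_0\in Z$ generate the same ideal as the polynomials $v_1,\dots,v_N$. Let $E_{\lambda_0}\subset\PP^{N-1}$ be the fibre of $E$ over $\lambda_0$, and let $V\subset\C^N$ be the span of the vectors $p$ with $[p]\in E_{\lambda_0}$.

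The next statement contains \cite[Corollaries 2--4]{FGX}, with an explicit bound. The expansion of $F$ along the generators is the familiar one of Bautin and of Chicone and Jacobs \cite{CJ}.

\begin{corollary}
There is an injective linear map $p\mapsto M_p$ from $V$ to the power series in $h-h_0$, such that every arc through $\lambda_0$ satisfying (\ref{order}) has
\begin{equation}
\label{mel}
F(h,\lambda(\eps))=\eps^kM_p(h)+O(\eps^{k+1}).
\end{equation}
The bifurcation functions at $\lambda_0$ are exactly the $M_p$ with $[p]\in E_{\lambda_0}$. Each of them comes from a polynomial arc whose degree and order are at most $d_1\cdots d_m$.
\end{corollary}

\begin{proof}
Write $F_s=\sum_ja_{sj}v_j$ and $v_j=\sum_sb_{js}F_s$, where the sums are finite and $a_{sj},b_{js}$ are holomorphic germs at $\lambda_0$. Put
$$
c_s(p)=\sum_ja_{sj}(\lambda_0)\,p_j,\qquad M_p(h)=\sum_sc_s(p)(h-h_0)^s .
$$
Along an arc satisfying (\ref{order}), the first relation gives $F_s=\eps^k(c_s(p)+O(\eps))$, which is (\ref{mel}). The second then gives $p_j=\sum_sb_{js}(\lambda_0)\,c_s(p)$.

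By Theorem \ref{main}, every $[p]\in E_{\lambda_0}$ comes from an arc. So the last identity, which is linear in $p$, holds on all of $V$, and $p\mapsto M_p$ is injective on $V$. In particular $M_p\ne0$ in (\ref{mel}), so $M_p$ is the bifurcation function of the arc. Arcs contained in $Z$ give $F=0$ and have no bifurcation function.

Finally, let $[p]\in E_{\lambda_0}$ and take the arc given by Theorem \ref{main}. Rescale $\eps$ so that its leading vector is exactly $p$, and truncate it at degree $k$.
\end{proof}

\begin{example}
For quadratic systems in the Kapteyn normal form we have $n=6$, and the Bautin ideal has four generators, of degrees $6,4,2,1$ \cite[section 4]{FGX}. Theorem \ref{main} gives $k_{\max}\le48$, with no study of the center set. The case by case computations in \cite{BGG,FGX} use arcs of order at most six, so for a particular ideal the general bound can be generous.
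\end{example}

\section{Conclusion and perspectives}

1. The finiteness of the Iliev numbers needs the parametrization of a single curve, and no desingularization in higher dimension. By Example \ref{sharp}, a better bound for Bautin ideals would have to use more than the degrees of their generators.

\medskip\noindent
2. The bound concerns complex arcs, and it fails for real ones. Take $v_1=\lambda_1^4$ and $v_2=\sum_{j=2}^n(\lambda_j^2-\lambda_{j-1})^2$. The real arc $\lambda_j=\eps^{2^{n-j}}$ has center $(0,[1:0])$. Along any real arc with this center the squares cannot cancel, so each $\lambda_j^2-\lambda_{j-1}$ vanishes to higher order than $\lambda_1^2$. As in Example \ref{sharp}, the order of the arc is then at least $2^{n+1}$, which exceeds $d_1d_2=16$ for $n\ge4$. Effective curve selection over the reals is treated in \cite{JK,BR}, and it would be interesting to know the optimal real bound.

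\begin{thebibliography}{99}

\bibitem{BR} S. Basu and M.-F. Roy, Quantitative curve selection lemma, arXiv:1803.00505.

\bibitem{BGG} A. Buic\u a, J. Gin\'e and M. Grau, Essential perturbations of polynomial vector fields with a period annulus, \emph{Commun. Pure Appl. Anal.} 14 (2015), 1073--1095; arXiv:1406.7612.

\bibitem{CJ} C. Chicone and M. Jacobs, Bifurcation of limit cycles from quadratic isochrones, \emph{J. Differential Equations} 91 (1991), 268--326.

\bibitem{EL} L. Ein and R. Lazarsfeld, A geometric effective Nullstellensatz, \emph{Invent. Math.} 137 (1999), 427--448.

\bibitem{FGX} J.-P. Fran\c coise, L. Gavrilov and D. Xiao, Hilbert's 16th problem on a period annulus and Nash space of arcs, \emph{Math. Proc. Cambridge Philos. Soc.} 169 (2020), 377--409. Numbering follows arXiv:1610.07582.

\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Gav} L. Gavrilov, Cyclicity of period annuli and principalization of Bautin ideals, \emph{Ergodic Theory Dynam. Systems} 28 (2008), 1497--1507; arXiv:0705.1112.

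\bibitem{Il} I. D. Iliev, Perturbations of quadratic centers, \emph{Bull. Sci. Math.} 122 (1998), 107--161.

\bibitem{JK} Z. Jelonek and K. Kurdyka, Reaching generalized critical values of a polynomial, \emph{Math. Z.} 276 (2014), 557--570; arXiv:1203.0539.

\bibitem{Ko} J. Koll\'ar, Sharp effective Nullstellensatz, \emph{J. Amer. Math. Soc.} 1 (1988), 963--975.

\bibitem{LL} T. Lehmkuhl and T. Lickteig, On the order of approximation in approximative triadic decompositions of tensors, \emph{Theoret. Comput. Sci.} 66 (1989), 1--14.

\bibitem{Mi} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{Rou} R. Roussarie, Melnikov functions and Bautin ideal, \emph{Qual. Theory Dyn. Syst.} 2 (2001), 67--78.

\bibitem{Sh} I. R. Shafarevich, \emph{Basic Algebraic Geometry 1}, 3rd ed., Springer, 2013.

\end{thebibliography}

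\end{document}
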